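# Optimal bound on electron-electron versus optic phonon capture in quantum wells of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron capture by electron-electron (e-e) scattering and by polar optic phonon (e-pop) emission is compared analytically for a quantum well of arbitrary shape. For slow electrons falling into the ground subband by an energy $\Delta$ larger than the phonon energy $\hbar\omega$, we prove that the ratio of the two rates is at most $(N_S/N_c)\,u(3-u^2)/2$. Here $u=(2\hbar\omega/\Delta)^{1/2}$, $N_S$ is the sheet density and $N_c$ is a material constant, $4.9\times10^{11}\,\mathrm{cm^{-2}}$ in GaAs. Exchange, degeneracy and static screening are included, and explicit factors extend the bound to any kinetic energy and electron temperature. The coefficient of $N_S$ is the exact supremum over all well profiles for every such $\Delta$. The bound remains valid at the resonant well widths. We also bound the nonresonant transitions into higher subbands, and we enclose the capture rate of the dynamically screened electron-phonon system between explicit multiples of the bare phonon rate.

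---

The speed of a quantum well (QW) laser depends on how fast electrons pass from the barriers into the lasing subband. For polar optic phonon emission the capture time oscillates with the QW width [1,2]. Blom *et al.* [3] argued that e-e scattering is about equally efficient at $N_S=10^{11}\,\mathrm{cm^{-2}}$. Kálna, Moško and Peeters [4] recalculated both rates for square GaAs wells at 8 K. They found e-e capture slower by a factor $10$–$10^3$, except near the widths at which a new level binds. Kálna and Moško [5] added degeneracy and exchange, the latter roughly halving the nonresonant e-e rate. The coupled electron-phonon system has been treated numerically [6] and in a plasmon-pole approximation [7], and deep wells were studied in Ref. 8. All these comparisons use the wave functions of particular structures. They leave open whether the weakness of e-e capture is a general law, and how far a different design could change it.

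In this letter we answer both questions. We prove an inequality between the two rates that holds for each initial state in every well, and we construct wells that saturate it. We then extend it to other final subbands and to coupled plasmon-phonon modes. Our starting point is the remark of Ref. 4 that the e-e rate is quadratic in a form factor while the e-pop rate is linear. The cancellation of parallel-spin collisions and the $N_S/\Delta$ scaling of the e-e rate are known [5,9]. The Cauchy–Schwarz inequality and sum rules have recently been used in a similar spirit to bound dark matter scattering rates [10]. To our knowledge the bounds below and their optimality are new.

We use the golden-rule model of Refs. 4 and 5, with a parabolic band of mass $m^*$, bulk phonons and Gaussian units, and set $\hbar=1$. The subband energies $E_n$ and real wave functions $\chi_n(z)$ belong to an arbitrary profile. An electron in subband $i$ has in-plane wave vector $\mathbf k$ and kinetic energy $K=k^2/2m^*$. Its collision partners, with wave vectors $\mathbf k_0$, occupy the ground subband. Their distribution is spin-unpolarized and isotropic, has mean kinetic energy $\bar K$, and is otherwise arbitrary. With $\rho_{mn}(t)=\int dz\,\chi_m\chi_ne^{-itz}$, the form factors of Ref. 4 read

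$$U_{mn}(q)\equiv\frac{F_{i1mn}(q)}{q}=\int\frac{dt}{\pi}\,\frac{\rho_{im}(t)\rho_{1n}^*(t)}{q^2+t^2},\tag{1}$$

where all $t$ integrals run over the real line. The rate of the collision $i,1\to m,n$ is [5,11]

$$\lambda^{mn}_{e\text{-}e}=c_{ee}\Big\langle \tfrac12P\,(M^2+\tilde M^2-M\tilde M)\Big\rangle,\qquad c_{ee}=\frac{2\pi^2N_Sm^*e^4}{\kappa^2},\tag{2}$$

$$M=\frac{U_{mn}(q)}{\epsilon(q)},\qquad \tilde M=\frac{U_{nm}(\tilde q)}{\epsilon(\tilde q)},\qquad q^2,\tilde q^2=\tfrac14\left(g^2+g'^2\mp2gg'\cos\theta\right).$$

Here $g=|\mathbf k-\mathbf k_0|$, $g'^2=g^2+4m^*E_S$ and $E_S=E_i+E_1-E_m-E_n$. The Pauli factor obeys $0\le P\le1$, and the brackets average over $\theta$ and $\mathbf k_0$. We assume only that $\epsilon(q)\ge1$ and that $\epsilon$ does not increase with $q$, as is true of the screening function of Refs. 4 and 5. The unscreened rate of spontaneous phonon emission into subband $m$ is

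$$\lambda^m_{e\text{-}pop}=c_{pop}\int\frac{dt}{\pi}\Big\langle\frac{|\rho_{im}(t)|^2}{|\mathbf k-\mathbf k'|^2+t^2}\Big\rangle,\qquad c_{pop}=\pi m^*e^2\omega\Big(\frac1{\kappa_\infty}-\frac1\kappa\Big).\tag{3}$$

The average is over the direction of $\mathbf k'$, with $k'^2=k^2+2m^*(E_i-E_m-\omega)$. The static and high-frequency permittivities are $\kappa$ and $\kappa_\infty$.

The process $i,1\to1,1$ is the only collision that increases the ground-subband population. In a well with one bound level it is the entire e-e capture. Our main result is that for every profile and every initial state with $\Delta=E_i-E_1>\omega$,

$$\boxed{\;\frac{\lambda^{11}_{e\text{-}e}}{\lambda^1_{e\text{-}pop}}\le\frac{N_S}{N_c}\,h(u)\Big(1+\frac{K}{\Delta-\omega}\Big)^{1/2}\Big(1+\frac{7(K+\bar K)}{4\Delta}\Big)\;}\tag{4}$$

where

$$h(u)=\frac{u(3-u^2)}2,\qquad u=\sqrt{\frac{2\omega}{\Delta}},\qquad N_c=\frac{\kappa^2\omega\sqrt{2m^*\omega}}{\pi e^2}\Big(\frac1{\kappa_\infty}-\frac1\kappa\Big).\tag{5}$$

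Note that $h\le1$, with equality at $\Delta=2\omega$.

To prove (4), put $a^2=m^*\Delta$, $Q^2=2m^*(\Delta-\omega)<2a^2$ and $y=a^2+t^2$. The angular average of the denominator in (3) gives $[(Q^2+t^2)^2+4k^2t^2]^{-1/2}$. Since $4Q^2t^2\le(Q^2+t^2)^2$,

$$\lambda^1_{e\text{-}pop}\ge c_{pop}\frac{Q}{k'}\,\Phi,\qquad \Phi=\int\frac{dt}{\pi}\frac{|\rho_{i1}|^2}{Q^2+t^2},\tag{6}$$

with equality at $k=0$. The phonon rate thus controls a norm of $\rho_{i1}$, while the e-e amplitudes are linear in $\rho_{i1}$. Write $M^2+\tilde M^2-M\tilde M=\frac14(M+\tilde M)^2+\frac34(M-\tilde M)^2$ and apply the Cauchy–Schwarz inequality to each square. Using $|\rho_{11}|\le1$ and $P\le1$, we obtain

$$\lambda^{11}_{e\text{-}e}\le c_{ee}\,\Phi\int\frac{dt}{\pi}(Q^2+t^2)\,\tfrac12\Big\langle H\Big(\frac{\phi}{\epsilon(q)},\frac{\tilde\phi}{\epsilon(\tilde q)}\Big)\Big\rangle.\tag{7}$$

Here $\phi=1/(q^2+t^2)$, $\tilde\phi=1/(\tilde q^2+t^2)$ and $H(\phi,\tilde\phi)=\phi^2+\tilde\phi^2-\phi\tilde\phi$. The wave functions now enter only through $\Phi$.

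Screening can only lower $H$. Suppose $q\le\tilde q$, so that $\phi\ge\tilde\phi$. The screened arguments then lie in the triangle with vertices $(0,0)$, $(0,\tilde\phi)$ and $(\phi,\tilde\phi)$. The convex function $H$ is largest at the last vertex, so we may set $\epsilon=1$.

Now $q^2+t^2=A-\frac12gg'\cos\theta$ with $A=y+g^2/2$. Let $B=A^2-g^2g'^2/4=y^2+g^2t^2$, so that $y^2\le B\le A^2$. The angular averages are

$$\langle\phi^2\rangle_\theta=\frac{A}{B^{3/2}}\le\frac1{y^2}\Big(1+\frac{g^2}{2y}\Big),\tag{8}$$

$$\tfrac12\langle H\rangle_\theta=\frac A{B^{3/2}}-\frac1{2AB^{1/2}}\le\frac A{y^3}-\frac1{2Ay}\le\frac1{2y^2}\Big(1+\frac{3g^2}{2y}\Big).\tag{9}$$

The first inequality in (9) holds because the expression decreases with $B$ for $B\le A^2$. The second follows from $y/A\ge2-A/y$. The remaining integrals are

$$\int\frac{dt}\pi\frac{Q^2+t^2}{y^2}=\frac{a^2+Q^2}{2a^3},\qquad\int\frac{dt}\pi\frac{Q^2+t^2}{y^3}=\frac{a^2+3Q^2}{8a^5}\le\frac7{12a^2}\cdot\frac{a^2+Q^2}{2a^3}.\tag{10}$$

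Finally, $\langle g^2\rangle=2m^*(K+\bar K)$, $c_{ee}/c_{pop}=2\sqrt{2m^*\omega}\,N_S/N_c$ and $\sqrt{2m^*\omega}\,(a^2+Q^2)/2a^3=h(u)$. Equations (6), (7), (9) and (10) therefore give (4). If exchange is omitted, as in Ref. 4, we use (8) instead of (9). Then (4) holds with an extra factor 2 and with $7/4$ replaced by $7/12$.

We next show that $h(u)/N_c$ cannot be reduced for any $\Delta>\omega$. Take $K=0$ and the cold dilute limit $\bar K\to0$, $\epsilon\to1$, $P\to1$. Then $q=\tilde q=a$, and the ratio of the rates is exactly $c_{ee}U_{11}(a)^2/2c_{pop}\Phi$. This equals the bound if $\rho_{11}=1$ and $\rho_{i1}\propto(Q^2+t^2)/(a^2+t^2)$, that is, if

$$\chi_1^2=\delta(z),\qquad\chi_i\chi_1\propto\delta(z)+\varrho(z),\qquad\varrho(z)=\frac{Q^2-a^2}{2a}\,e^{-a|z|}.\tag{11}$$

Orthogonality of $\chi_i$ and $\chi_1$ forbids this only at the single point $t=0$. By dominated convergence it suffices to approach these transforms boundedly for $t\ne0$. We may choose $\chi_1>0$ freely, because it is the ground state, with $E_1=0$, of the potential $\chi_1''/2m^*\chi_1$.

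Let $\beta^2=2m^*\Delta$, and first choose $\chi_1\propto e^{-\Lambda|z|}$ with $\Lambda>\beta$. This describes a narrow well inside a high barrier. The even solution at energy $\Delta$ gives

$$\chi_i\chi_1\propto\sigma_+e^{-\sigma_+|z|}-\sigma_-e^{-\sigma_-|z|},\qquad\sigma_\pm=\Lambda\pm\sqrt{\Lambda^2-\beta^2}.$$

End the barrier at $|z|=d$ by continuing $\chi_1$ with a decay constant smaller than $\beta$. Then $\chi_i$ is a propagating state outside, and the $L^1$ change of $\chi_i\chi_1$ is $O(e^{-\sigma_-d})$. For $d\to\infty$,

$$\rho_{i1}\propto\frac{\sigma_+^2}{\sigma_+^2+t^2}-\frac{\sigma_-^2}{\sigma_-^2+t^2},\qquad\rho_{11}=\frac{4\Lambda^2}{4\Lambda^2+t^2}.\tag{12}$$

Both expressions tend boundedly to 1 for $t\neq0$ as $\Lambda\to\infty$. This structure, an idealized well with tunnel barriers [12], therefore reaches the fraction $2aQ/(a^2+Q^2)$ of the bound. The fraction is 1 at $\Delta=2\omega$, which proves that $N_c$ is optimal, and it exceeds 0.94 for all $\Delta\ge4\omega/3$. A narrow well without tunnel barriers corresponds to $\Lambda\to\beta$, where $\rho_{i1}\propto t^2/(\beta^2+t^2)^2$. Even this well reaches 0.35 of the bound for $\Delta\gg\omega$.

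For $Q\ne a$ the tail $\varrho$ in (11) must be supplied as well. With $p=\chi_1^2$ and $\psi=\chi_i/\chi_1$, the Schrödinger equation becomes

$$\psi'=J/p,\qquad J'=-\beta^2p\psi.\tag{13}$$

Consider plateaus of $p$ of width $\eta\to0$. A high plateau, $p=\mu/\eta$, keeps $\psi$ and adds $-\beta^2\mu\psi$ to $J$. A low plateau, $p=\eta/r$, keeps $J$ and adds $rJ$ to $\psi$. We build an even structure, starting from $\psi=1$, $J=0$ at $z=0$. A high plateau with $\mu=1/2$ gives $J=-\beta^2/2$, and a low one then brings $\psi$ to a large negative value $-G$. If $Q>a$ we add three more plateaus. A high one with $\mu=1/G$ reverses $J$, a low one brings $\psi$ to $+G$, and a high one with $\mu=1/G$ restores $J$.

In either case this thin layer and its mirror image contribute $\delta(z)$ to $p\psi$, and $\psi$ leaves the layer with the sign of $\varrho$. Up to a distance $z_0$ we set

$$J=-\beta^2\Big(\tfrac12+\int_0^z\varrho\Big),\qquad\psi=\pm G\exp\int_0^z\frac J\varrho,\qquad p=\frac\varrho\psi>0.$$

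This solves (13) with $p\psi=\varrho$ and $p=O(1/G)$. Beyond $z_0$ we let $p$ decay as $e^{-2\Lambda z}$ and end the barrier as before. Matching $\psi$ and $J$ shows that $p\psi$ is there a sum of two exponentials, with decay constants $\sigma_+$ and $\sigma_-$ and amplitudes $O(1)$ and $O(1/\Lambda)$. Their transforms are bounded and vanish for $t\neq0$ as $\Lambda\to\infty$. The successive limits $d\to\infty$, $\Lambda\to\infty$, $\eta\to0$, $G\to\infty$, $z_0\to\infty$ give (11). The steps of $p$ can be rounded, since the solutions of (13) depend continuously on $p$ and $1/p$ in the local $L^1$ norm. Hence $h(u)/N_c$ is the exact supremum within the effective-mass model.

For GaAs we take $m^*=0.067m_0$, $\omega=36.8$ meV, $\kappa=12.9$ and $\kappa_\infty=10.9$, which gives $N_c=4.9\times10^{11}\,\mathrm{cm^{-2}}$. Under the conditions of Ref. 4, $N_S=10^{11}\,\mathrm{cm^{-2}}$, $\bar K\simeq2$ meV and $K\le\omega$. The right side of (4) is then below 0.34 whenever $\Delta\ge130$ meV, which covers the 0.3-eV square wells wider than 27 Å. For $\Delta\ge200$ meV it is below 0.25. It is below 0.17 if in addition $K=0$, and below 0.26 for the room-temperature values $K=\bar K=26$ meV. Because (4) holds state by state, such limits apply to capture times averaged over any injected distribution in the stated energy range. They are less stringent than the numerical ratios for square wells [4,5], as they must be in order to cover all profiles. Thermal phonons only increase the e-pop rate, and its Pauli blocking is negligible at these energies.

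The initial state in (4) may also be a weakly bound level, so the bound holds at the resonances. At the 46-Å resonance of Ref. 4 the ground level lies about 200 meV below the barrier. Collisions can fill the shallow level quickly. Under the above conditions they nevertheless supply less than 20% of the arrivals in the ground subband, whichever route the electrons take through the states with $K\le\omega$ near the barrier edge.

The other final subbands can be included by closure. Fix $\gamma>0$ and a set $\mathcal C$ of subbands with $\Delta_m=E_i-E_m>\omega$ and $\Delta_m\ge\gamma$. Then

$$\sum_{\substack{m,n\in\mathcal C\\|E_S|\ge\gamma}}\lambda^{mn}_{e\text{-}e}\le\frac{3N_S}{N_c}\Big(1+\frac{K+\bar K}\gamma\Big)\Big(1+\frac58\sqrt{\frac{2\omega}\gamma}\Big)\sum_{m\in\mathcal C}\Big(1+\frac K{\Delta_m-\omega}\Big)^{1/2}\lambda^m_{e\text{-}pop}.\tag{14}$$

Indeed, $|M\tilde M|\le(M^2+\tilde M^2)/2$ and the symmetry $m\leftrightarrow n$ bound the left side by $\frac32c_{ee}\sum\langle U_{mn}^2\rangle$. For each $m$, define $a$, $Q$, $y$ and $\Phi$ with $\Delta_m$ and $\rho_{im}$. Put $b^2=m^*\gamma$, $y_b=b^2+t^2$ and $\xi_n=m^*(E_n-E_1)\geq0$, so that $m^*E_S=a^2-\xi_n$. We apply the Cauchy–Schwarz inequality and then (8), interchanging $g$ and $g'$ if $E_S<0$. This gives

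$$\langle U_{mn}^2\rangle\le\Phi\Big(1+\frac{K+\bar K}\gamma\Big)\int\frac{dt}\pi\frac{(Q^2+t^2)|\rho_{1n}|^2}{(t^2+|a^2-\xi_n|)^2}.$$

For $|a^2-\xi_n|\ge b^2$,

$$\frac1{(t^2+|a^2-\xi_n|)^2}\le\frac1{y^2}+\xi_n\frac{y+y_b}{y^2y_b^2}.$$

On $0\le\xi_n\le a^2-b^2$ the right side is the chord of a convex function. For larger $\xi_n$ it exceeds $y_b^{-2}$, which bounds the left side. We now extend the sum to all $n$ and use completeness, $\sum_n|\rho_{1n}|^2=1$, and the $f$-sum rule, $\sum_n\xi_n|\rho_{1n}|^2\le t^2/2$. The latter is an equality unless the barrier mass exceeds $m^*$. The summed integral is at most

$$\frac{a^2+Q^2}{2a^3}+\frac{Q^2+3ab}{4ab(a+b)}\le\frac1{\sqrt{2m^*\omega}}+\frac5{8b},$$

and (6) gives (14). We do not claim that this constant is optimal. Only two kinds of collisions are left out: those with $E_S\simeq0$, and those into a level less than one phonon energy below the initial subband. The resonances of Ref. 4 and the fast e-e relaxation observed in wide wells [13] both belong to these exceptions.

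Static screening is doubtful when the transferred energy is comparable to $\omega$ or larger. We therefore repeat the comparison for the coupled electron-phonon system in the random phase approximation [6], which omits exchange. We take $k=0$ and zero temperature, and retain the polarization $\Pi$ of the ground subband, whose Fermi energy is $E_F=k_F^2/2m^*$. The lattice permittivity is $\kappa(\nu)=\kappa_\infty[1-\Omega^2/(\nu^2-\omega_T^2)]$, with $\Omega^2=\omega^2-\omega_T^2$ and $\kappa(0)=\kappa$. An electron that ends with kinetic energy $x=q^2/2m^*$ transfers the energy $\nu=\Delta-x$. Summing the geometric series for the screened interaction gives the capture rate

$$\lambda=-2m^*e^2\int_{E_F}^\Delta dx\;\mathrm{Im}\Big[\frac S{\kappa(\nu)}+\frac{Y-S}{\kappa(\nu)-2\pi e^2U_0\Pi}\Big].\tag{15}$$

Here

$$Y=\int\frac{dt}\pi\frac{|\rho_{i1}|^2}{q^2+t^2},\quad U_0=\int\frac{dt}\pi\frac{|\rho_{11}|^2}{q^2+t^2},\quad S=Y-\frac{U_{11}^2}{U_0}=\min_c\int\frac{dt}\pi\frac{|\rho_{i1}-c\rho_{11}|^2}{q^2+t^2}.$$

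On the line $\nu=\Delta-x$, Stern's polarizability [14] is

$$\Pi=\frac{m^*}{2\pi x}\left[\ell(\Delta-2x)-\ell(\Delta)\right],\qquad\ell(\zeta)=\zeta-\sqrt{(\zeta+i0)^2-4xE_F},\tag{16}$$

where the root behaves as $\zeta$ at infinity. The pair continuum lies between $x_\pm=\frac12[\Delta+E_F\pm(E_F^2+2\Delta E_F)^{1/2}]$.

Suppose the level is deep enough that

$$\Delta-x_+>\omega,\qquad\kappa_1\equiv\kappa(\Delta-x_+)-\frac{e^2k_F}{x_-}>0,\qquad R_0\equiv\sqrt{(\Delta-2\omega)^2-4(\Delta-\omega)E_F}\ge\frac{3\Omega^2}\omega.$$

The first condition implies $x_->E_F$ and $\Delta>4E_F$. Then for every profile $\lambda=\lambda_{ph}+\lambda_{pair}$, where the phonon-like and pair contributions obey

$$1-3s_0\le\frac{\lambda_{ph}}{\lambda^1_{e\text{-}pop}}\le1+\frac{s_0}3,\qquad s_0=\frac{4\pi e^2N_S}{\kappa_\infty QR_0},\tag{17}$$

$$\frac{\lambda_{pair}}{\lambda^1_{e\text{-}pop}}\le\frac{2\kappa^2}{\kappa_1^2}\,\frac{N_S}{N_c}\,h(u)\Big(1+\frac{7E_F}{24\Delta}\Big).\tag{18}$$

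To prove (18), consider $x\le x_+$. Inside the continuum, (16) gives $\mathrm{Re}\,\Pi\le m^*k_F/\pi q$. Since $U_0\le1/q$, we have $2\pi e^2U_0\,\mathrm{Re}\,\Pi\le e^2k_F/x_-$. For $x<x_-$ we write

$$\Pi=N_S\big\langle(\Delta-2x-v)^{-1}-(\Delta-v)^{-1}\big\rangle,\qquad v=\mathbf k_0\cdot\mathbf q/m^*.$$

Odd moments of $v$ vanish, so this is a power series in $x$ with nonnegative coefficients and no constant term. Thus $\Pi/q$ increases up to $x_-$, and the same estimate holds there. The second denominator in (15) therefore has real part at least $\kappa_1$ for all $x\le x_+$, and no collective mode is emitted in this range. What remains is the term proportional to $\mathrm{Im}\,\Pi$. It is the binary collision rate without exchange, with $\kappa\epsilon$ replaced by the modulus of that denominator. The exchange-free form of (4), with $\bar K=E_F/2$, gives (18).

To prove (17), consider $x>x_+$. Put $w=2x-\Delta$, $R=(w^2-4xE_F)^{1/2}$ and $R'=(\Delta^2-4xE_F)^{1/2}$. Then

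$$s\equiv-\frac{2\pi e^2U_0\Pi}{\kappa_\infty}=\frac{4\pi e^2N_SU_0}{\kappa_\infty}\Big(\frac1{w+R}+\frac1{\Delta+R'}\Big)>0.$$

Poles of (15) can occur only for $\omega_T<\nu\le\omega$. There $q\ge Q$, $R_0\le R\le w\le x$ and $R\le R'$, so $s\le s_0$. The logarithmic $x$ derivatives of $U_0$, $w+R$ and $\Delta+R'$ are at most $1/x$, $2/R$ and $2/R$ in modulus. Hence $|ds/dx|\le3s/R_0$.

The first term of (15) has the bare pole $\nu=\omega$, at $q=Q$. The second has a pole where $f=\kappa(\nu)/\kappa_\infty+s$ vanishes, that is, where $\nu^2=\omega^2-\Omega^2s/(1+s)\ge\omega^2/(1+s)$. Its weight $Z$ relative to the bare pole is given by

$$\frac1Z=\frac{\Omega^2}{2\omega}\frac{df}{d\nu}=\frac\nu\omega(1+s)^2-\frac{\Omega^2}{2\omega}\frac{ds}{dx}.$$

The last term is at most $s/2$ in modulus, so $1\le1/Z\le(1+s)^{5/2}$. The function $f$ changes sign in the interval and increases at every zero, so there is exactly one such pole, at $q=q_*$ say. Its shift obeys $\omega-\nu\le s\Omega^2/\omega\le s(\Delta-\omega)/3$. Consequently $\alpha=Q^2/q_*^2$ lies between $(1+s/3)^{-1}$ and 1. Adding the two poles,

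$$\lambda_{ph}/c_{pop}=S(Q)-ZS(q_*)+ZY(q_*).$$

The integral representations give $\alpha S(Q)\le S(q_*)\le S(Q)$ and the same inequalities for $Y$. Together with $0\le S\le Y$, they place $\lambda_{ph}/c_{pop}$ between $Z\alpha Y(Q)$ and $[1+Z(1-\alpha)]Y(Q)$. Since $\lambda^1_{e\text{-}pop}=c_{pop}Y(Q)$, this proves (17).

For GaAs with $\Delta=200$ meV and $N_S=10^{11}\,\mathrm{cm^{-2}}$ the three conditions hold, with $\kappa_1\simeq9.08$ and $s_0\simeq0.0265$. For any profile the phonon-like rate then lies between 0.92 and 1.01 times the unscreened rate, and pair emission adds at most 0.67 times that rate. Reference 4 left the effect of dynamic screening between the statically screened and unscreened values. Equation (17) shows that for deep capture at $k=0$ the unscreened value is correct up to $O(N_S)$, with an explicit error. In the dilute limit $\kappa_1\to\kappa(\Delta/2)$, and the profiles constructed above saturate (18) as well.

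In summary, the weakness of e-e capture into a deep ground subband, previously computed for particular wells, follows from an inequality valid for all wells. For slow electrons the ratio of the e-e and e-pop rates is at most $h(u)N_S/N_c$. This coefficient is optimal at every level spacing above the phonon energy, and a narrow well between tunnel barriers nearly attains it for deep levels. The bound survives the resonances in the well width and has explicit counterparts for higher subbands and for coupled plasmon-phonon modes.

---

[1] J. A. Brum and G. Bastard, Phys. Rev. B **33**, 1420 (1986).

[2] P. W. M. Blom, C. Smit, J. E. M. Haverkort, and J. H. Wolter, Phys. Rev. B **47**, 2072 (1993).

[3] P. W. M. Blom, J. E. M. Haverkort, P. J. van Hall, and J. H. Wolter, Appl. Phys. Lett. **62**, 1490 (1993).

[4] K. Kálna, M. Moško, and F. M. Peeters, Appl. Phys. Lett. **68**, 117 (1996); arXiv:cond-mat/9511059.

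[5] K. Kálna and M. Moško, Phys. Rev. B **54**, 17730 (1996); arXiv:cond-mat/9610110.

[6] P. Sotirelis, P. von Allmen, and K. Hess, Phys. Rev. B **47**, 12744 (1993); P. Sotirelis and K. Hess, Phys. Rev. B **49**, 7543 (1994).

[7] M. Vallone, J. Appl. Phys. **114**, 053704 (2013); see also M. Vallone, M. Goano, F. Bertazzi, and G. Ghione, J. Appl. Phys. **121**, 123107 (2017).

[8] L. V. Danilov and G. G. Zegrya, Fiz. Tekh. Poluprovodn. **47**, No. 10 (2013).

[9] P. Hyldgaard and J. W. Wilkins, Phys. Rev. B **53**, 6889 (1996).

[10] B. A. Barker *et al.*, arXiv:2608.05282.

[11] M. Moško, A. Mošková, and V. Cambel, Phys. Rev. B **51**, 16860 (1995).

[12] A. Fujiwara, Y. Takahashi, S. Fukatsu, Y. Shiraki, and R. Ito, Phys. Rev. B **51**, 2291 (1995).

[13] M. Hartig *et al.*, Phys. Rev. Lett. **80**, 1940 (1998).

[14] F. Stern, Phys. Rev. Lett. **18**, 546 (1967).
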